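\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Stable Dating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the two-sided secretary problem, singles are paired at random, round after
round, and two agents marry irrevocably if they propose to each other.
An agent can only compare the current date with earlier ones.
We ask whether the resulting matching can be almost stable when nothing is
assumed about the preferences, and show that it can.
One randomized threshold strategy, used by all agents, leaves at most an
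$\eps$ fraction of the pairs blocking, in expectation, after
$\mathrm{poly}(1/\eps)$ rounds in every sufficiently large market.
The agents share no randomness and never use the answers of their dates.
The result extends to roommates markets.
We also show that $\Omega(1/\eps)$ rounds are necessary, and that a threshold
common to all agents fails however many rounds are allowed.
\end{abstract}

\maketitle

\section{Introduction}
In the \emph{secretary problem}, an employer interviews applicants in random
order and has to accept or reject each of them on the spot, knowing only how
the applicant compares with those seen before (see \cite{F89} for its
history).
The applicants have no say.
In labor and marriage markets both sides are searching, and an offer can be
turned down.
Eriksson, Sj\"ostrand, and Strimling \cite{ESS04, ESS07} model this by the
\emph{two-sided secretary problem}.
In each round the single men and women are paired at random.
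A couple marries and leaves if both agree, and otherwise the two move on to new
dates.

The standard test of a two-sided matching is stability \cite{GS62}:
there should be no \emph{blocking pair}, that is, no two agents who prefer each
other to their spouses.
Among the open problems in \cite{ESS04} is the question of how stable the
marriages formed by random dating are.
Exact stability is out of reach when each agent meets a small part of the
market.
Eriksson and H\"aggstr\"om \cite{EH08} therefore measure instability by the
fraction of pairs that block, and show that under suitable assumptions on the
market, decentralized search makes this fraction small.
To the best of our knowledge, it has remained open whether any way of searching
does so for \emph{arbitrary} preferences.

There are reasons to doubt it.
Deferred acceptance depends on engagements that can be broken, whereas here
every agreement is final.
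Moreover, the standard that an agent should hold out for depends on how the
others rank this agent, on their alternatives, and so on through the market.
The agent sees none of this, and if declined proposals are not revealed, then
the only way to learn that one is acceptable to somebody is to marry that
person.

In this paper we answer the question in the affirmative.
Our strategy is close to a familiar rule of thumb: look around for a while,
start with high standards, and lower them slowly.
We make two essential changes.
Each agent starts at a privately chosen random time, so that demanding
newcomers are always mixed with agents whose standards have dropped.
Each agent also gives up, with a tiny probability, in every step.
Together these changes drive the market to a steady state, and in a steady
state few pairs can block.

\subsection{The Model.}
There is a set $V$ of $2n$ \emph{agents}.
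In a \emph{two-sided} market, $V$ consists of $n$ men and $n$ women, and a pair
is \emph{admissible} if it consists of a man and a woman.
In a \emph{one-sided} (roommates) market, all pairs are admissible.
Each agent thus has $d$ possible partners, where $d = n$ or $d = 2n - 1$,
respectively, and there are $nd$ admissible pairs.
A \emph{profile} assigns to each agent a strict preference list over its
possible partners.
The profile is arbitrary and is fixed in advance.

A \emph{pairing} of a set of agents is a partition of it into admissible pairs,
called \emph{dates}.
The market runs for $T$ rounds.
In each round, a fresh uniformly random pairing of the single agents is
drawn.\footnote{%
Two agents may thus meet more than once.
This is the version suggested in \cite{ESS04} for finite populations.}
Each agent learns how its current partner compares with its earlier ones, and
decides whether to propose.
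If both members of a date propose, then they marry and leave for good.
In round $T$ all remaining agents propose, so the outcome is a perfect
matching.
A \emph{strategy} specifies an agent's decisions in terms of its own
observations and private coin tosses.

An admissible pair is \emph{blocking} if each of its members prefers the other
to its spouse.
The \emph{instability} of a matching is the number of blocking pairs divided by
$nd$.
We look for one strategy which, when used by all agents, has small expected
instability on every profile.
As in the cooperative problem of \cite{ESS04}, the agents are assumed to follow
the strategy.
We make no claim about equilibrium.

\subsection{Our Contribution.}
Our main result (Theorem~\ref{theorem:main} and
Corollary~\ref{corollary:rate}) is a strategy whose expected instability is
$O(T^{-1/10} + n^{-1/40})$
on every profile.
In particular, the number of dates needed for instability $\eps$ does not grow
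with the size of the market.
The strategy is the same for men and women.
It compares each date only with an initial sample, and it never uses the
answers of other agents, so it does not matter whether declined proposals are
revealed.
The same proof covers one-sided markets, where a stable matching need not
exist.

We complement this with two negative results for two-sided markets (see
Table~\ref{table:results}).
First, instability $\Omega(1/T)$ is unavoidable for $T \leq n/16$, even if the
agents know the profile and coordinate (Theorem~\ref{theorem:short}).
The number of rounds needed in large markets is therefore
$\eps^{-\Theta(1)}$.
We do not determine the exponent.
Second, if in every round all agents use the same rank threshold, then the
instability can be bounded away from zero for every $T$, even when the agents
know their own lists (Theorem~\ref{theorem:common}).
This is why our agents run on different clocks.

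\begin{table}
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
behavior of the agents & worst-case instability & \\ \hline
staggered thresholds & $O(T^{-1/10} + n^{-1/40})$ &
[\ref{corollary:rate}] \\ \hline
arbitrary, with $T \leq n/16$ & $\Omega(1/T)$ &
[\ref{theorem:short}] \\ \hline
common thresholds & $\Omega(1)$ &
[\ref{theorem:common}] \\ \hline
\end{tabular}
\end{center}
\caption{\label{table:results}%
Expected instability on the worst profile after $T$ rounds.
The brackets point to the formal statements.}
\end{table}

\subsection{Related Work.}
The closest work is \cite{EH08}, from which we take the measure of instability.
The papers \cite{ESS04, ESS07} study the expected rank of an agent's spouse,
mainly for independent random preferences.
Rules that lower standards over time, or that set them after an initial period
of observation, were studied by simulation in \cite{KH86, TM99}.
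Babichenko et al.\ \cite{BEFPPS17} consider a central authority that assigns
randomly arriving applicants to positions, when each side has a common ranking
of the other.
We use their technique of grading later arrivals by their place within an
initial sample.

Steady states are linked to stability in the economic literature on search.
Adachi \cite{A03} shows that equilibrium matchings become stable as frictions
vanish, when married agents are replaced by clones.
Lauermann and N\"oldeke \cite{LN14} show that with an exogenous inflow of
agents the limit need not be stable.
In these models the market is assumed to be in a steady state and the agents
know its composition.
Our market is closed and its agents know nothing about it, so the strategy has
to create the steady state.

Other decentralized routes to stability allow matches to be undone.
Satisfying random blocking pairs eventually gives a stable matching
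\cite{RV90}, though this may take exponential time \cite{AGMRV11}.
Uncoordinated learning and aspiration dynamics are analyzed in
\cite{ES24, HS16}.
Distributed versions of deferred acceptance find almost stable matchings in few
rounds \cite{FKPS08, OR15}, and Chang and Chatterjee \cite{CC26} recently
obtained a constant number of rounds for arbitrary degrees using shared random
bits.
In these algorithms the agents know their lists, choose whom to contact, and
hold tentative engagements.
None of this is available in our model.

\section{General Tools}
\label{section:tools}
We start with three facts that do not involve preferences.
Let $G$ be a set of pairs of agents (those willing to marry), let $D$ be a set
of disjoint pairs, and let $X \subseteq V$.
Write $\Phi_{G}(X, D)$ for the set obtained from $X$ by deleting both members
of every pair in $D \cap G$ that is contained in $X$.
The first fact is a form of the well-known insensitivity of greedy matching to
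the removal of a vertex (see, e.g., \cite{BM08}).

\begin{lemma} \label{lemma:lipschitz}
$|\Phi_{G}(X, D) \sd \Phi_{G}(Y, D)| \leq |X \sd Y|$
for all $X, Y \subseteq V$.
\end{lemma}
\begin{proof}
The pairs in $D \cap G$ are disjoint and other agents are unaffected, so it
suffices to consider one such pair $P$.
If $X \cap P = Y \cap P$, or if neither set contains $P$, then the difference
inside $P$ does not change.
Otherwise, say that $P \subseteq X$ and $|Y \cap P| \leq 1$.
The size of the difference inside $P$ changes from $2 - |Y \cap P|$ to
$|Y \cap P|$, which is no larger.
\end{proof}

The proof of the second fact is in Appendix~\ref{appendix:missing-proofs}.

\begin{observation} \label{observation:pairing}
A uniformly random pairing of at most $2n$ agents can be generated from at most
$2n$ independent random variables, so that changing one variable changes the
partners of at most six agents.
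The number of dates contained in any fixed set has variance at most $5n$.
\end{observation}

The third fact says that if every random input affects few agents, then most
pairs of agents are nearly independent.

\begin{lemma} \label{lemma:covariance}
Let $(\omega_{i})_{i \in V}$ be functions of independent random variables
$Z_{1}, \dots, Z_{\nu}$.
Suppose that changing any one variable changes $\omega_{i}$ for at most
$\kappa$ agents $i$.
Then for all functions $g_{ij}$ with values in $[0, 1]$,
\[
\sum_{\{i, j\}}
\left| \Cov \bigl( g_{ij}(\omega_{i}), g_{ji}(\omega_{j}) \bigr) \right|
\, \leq \, \nu \kappa^{2} / 2 \, ,
\]
where the sum is over the admissible pairs.
\end{lemma}
\begin{proof}
Let $\omega_{i}^{v}$ be the value of $\omega_{i}$ after $Z_{v}$ is replaced by
an independent copy, and put
$\pi_{v, i} = \Pr(\omega_{i} \neq \omega_{i}^{v} \mid Z_{1}, \dots, Z_{v})$.
By assumption, $\sum_{i} \pi_{v, i} \leq \kappa$.
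The $v$th increment of the Doob martingale of $g_{ij}(\omega_{i})$ is
$\E[g_{ij}(\omega_{i}) - g_{ij}(\omega_{i}^{v}) \mid Z_{1}, \dots, Z_{v}]$,
so its absolute value is at most $\pi_{v, i}$.
Increments with different indices are orthogonal.
Hence the covariance associated with $\{i, j\}$ has absolute value at most
$\sum_{v} \E[\pi_{v, i} \pi_{v, j}]$.
The lemma follows because
$\sum_{\{i, j\}} \pi_{v, i} \pi_{v, j} \leq \kappa^{2} / 2$
for every $v$.
\end{proof}

\section{Staggered Thresholds}
\label{section:staggered}

\begin{theorem} \label{theorem:main}
For every integer $m \geq 2$, there are a strategy and an integer
$H = O(m^{9} \log^{4} m)$
with the following property.
In every two-sided or one-sided market with $T \geq 2H$ and
$n \geq 100 H^{4}$, and for every profile, if all agents use the strategy, then
the expected instability is at most $40 / m$.
\end{theorem}

\begin{corollary} \label{corollary:rate}
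For all $n$ and $T$, there is a strategy with expected instability
$O(T^{-1/10} + n^{-1/40})$
on every profile.
\end{corollary}
\begin{proof}
Since $H = O(m^{10})$, the conditions of Theorem~\ref{theorem:main} on $T$ and
$n$ hold for
$m = \lfloor c \min\{T^{1/10}, n^{1/40}\} \rfloor$,
where $c > 0$ is a small absolute constant.
If $m < 2$, then the bound is trivial.
\end{proof}

To prove Theorem~\ref{theorem:main}, we first analyze an ideal market in which
the chance that two agents meet is the same at all times
(Lemma~\ref{lemma:linger}).
We then show that the real market stays close to the ideal one (Lemmas
\ref{lemma:pool} and \ref{lemma:coupling}).

\subsection{The Strategy}
Put $\eps = 1/m$ and
\begin{gather*}
K = \lceil 10 m \ln (2m) \rceil + 1, \qquad
L = K^{2} m^{3}, \qquad
\ell = K L, \qquad
H = K^{4} m^{5}, \\
H' = (1 - \eps) H, \qquad
\alpha = \eps / \ell, \qquad
\eta = \ell / H = \eps^{2} / K .
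\end{gather*}
An agent will divide its list into $K$ tiers and admit one more tier every $L$
steps.
The parameters are chosen so that
\begin{equation} \label{equation:parameters}
H / L^{2} = \eps, \qquad
\eta / \alpha = \eps L, \qquad
\eta^{2} H \geq 4, \qquad
7 \eta \leq \eps / 2 .
\end{equation}

Nobody proposes in the first $K - 1$ rounds, which we call the \emph{sampling}
rounds.
For a possible partner $j$ of agent $i$, let
$r_{i}(j) \in \{0, \dots, K - 1\}$
be the number of sampling rounds in which $i$ dated somebody that it strictly
prefers to $j$.
Agent $i$ can compute $r_{i}(j)$ whenever it meets $j$.
The level sets of $r_{i}$ are the \emph{tiers} of $i$.

The sampling rounds are followed by \emph{steps} $t = 1, \dots, H'$.
Agent $i$ draws an \emph{entry time} $e_{i}$ uniformly from $\{1, \dots, H\}$.
Its \emph{window} is $\{e_{i}, \dots, e_{i} + \ell - 1\}$, and its \emph{age}
at step $t$ is $t - e_{i}$.
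At the end of every step it tosses a coin that shows heads with probability
$\alpha$.
At step $t$, we say that
\begin{itemize}
\item
$i$ is \emph{active} if it is single at the start of the step, $t$ is in its
window, and it has not yet tossed heads within its window;
\item
$i$ is \emph{overdue} if it is single at the start of the step and its window
has ended;
\item
$i$ \emph{accepts} $j$ if $t - e_{i} \geq L \, r_{i}(j)$.
\end{itemize}
Let $q_{t} = 1 - t/H$, and note that $q_{t} \geq \eps$.
Step $t$ consists of two rounds.
In the \emph{search} round, an active agent that accepts its partner proposes
with probability $\sqrt{q_{t}}$, and nobody else proposes.
In the \emph{clearing} round, exactly the overdue agents propose.
In the round after step $H'$, everybody proposes.
The total number of rounds is $K + 2H' \leq 2H$.

The factor $\sqrt{q_{t}}$ compensates for the fact that two given singles meet
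more often as the market empties.
The clearing rounds make the number of singles predictable, so that this
compensation is accurate.
The tiers are controlled by the next observation, which is proved in
Appendix~\ref{appendix:missing-proofs}.

\begin{observation} \label{observation:tiers}
The probability that a given agent has a tier with more than $\eps d$ members
is at most $\eps$.
\end{observation}

In Sections \ref{section:ideal} and \ref{section:real} we condition on an
arbitrary outcome of the sampling rounds, so the functions $r_{i}$ are fixed.

\subsection{The Ideal Market}
\label{section:ideal}
Let $G_{t}$ be the set of admissible pairs whose members accept each other at
step $t$.
Let $E_{t} = \{i : e_{i} = t\}$, and let $Q_{t}$ be the set of agents that toss
heads at step $t$ or whose window ends at step $t$.
We may assume that in the search round every single agent tosses the coin with
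success probability $\sqrt{q_{t}}$.
Let $D_{t}$ be the set of dates of that round in which both coins succeed.
The set $X_{t}$ of agents active at step $t$ then satisfies $X_{1} = E_{1}$ and
\[
X_{t+1} = \bigl( \Phi_{G_{t}}(X_{t}, D_{t}) \setminus Q_{t} \bigr)
\cup E_{t+1} .
\]

The \emph{ideal market} is defined by $Y_{1} = E_{1}$ and
\[
Y_{t+1} = \bigl( \Phi_{G_{t}}(Y_{t}, \Pi_{t}) \setminus Q_{t} \bigr)
\cup E_{t+1} ,
\]
where $\Pi_{1}, \dots, \Pi_{H'}$ are uniformly random pairings of all of $V$,
independent of each other, of the entry times, and of the coins that define
$Q_{t}$.
We say that a pair deleted by $\Phi_{G_{t}}$ marries in the ideal market.
Let $\tau_{i}$ be the number of steps $t \leq H'$ with $i \in X_{t}$, and let
$\tau'_{i}$ be the number with $i \in Y_{t}$.
In both markets these steps are consecutive and begin at $e_{i}$.
Agent $i$ \emph{lingers} on $j$ if
\[
\tau'_{i} \geq L \, (r_{i}(j) + 1) ,
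\]
that is, if in the ideal market it spends at least $L$ active steps accepting
$j$.

\begin{lemma} \label{lemma:linger}
The expected number of admissible pairs whose members linger on each other is
at most $7 \eps n d$.
\end{lemma}

The idea is as follows.
At a typical step, few pairs of active agents accept each other, since such
pairs produce marriages and there are at most $n$ marriages.
Two agents who linger on each other usually do so at different times, so this
does not bound their number directly.
It does once we know that all times look alike, which is the content of the
next lemma.
Define
\[
x_{t}(i, a) = \Pr(i \in Y_{t} \text{ and } e_{i} = t - a) .
\]

\begin{lemma} \label{lemma:steady}
For $1 \leq s \leq t \leq H'$,
\[
\sum_{i \in V} \sum_{a = 0}^{\ell - 1} |x_{t}(i, a) - x_{s}(i, a)|
\, \leq \, 2 \eta n (1 - \alpha)^{s - 1} .
\]
\end{lemma}
\begin{proof}
Let $u = t - s$.
Let $\tilde{Y}$ be a second ideal market with the same random inputs, in which
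the agents with $e_{i} \leq u$ never enter.
Each agent enters at each of the steps $u + 1, \dots, t$ with probability
$1/H$, just as it does at steps $1, \dots, s$, and the rules of the ideal market
depend on time only through ages.
Hence $\tilde{Y}_{t}$, together with the ages of its members, is distributed as
$Y_{s}$ together with the ages of its members.
The sum in the lemma is therefore at most $\E |Y_{t} \sd \tilde{Y}_{t}|$.

At step $u + 1$, the two markets differ only in agents that entered in the
preceding $\ell - 1$ steps.
The expected number of these is at most $2 n \ell / H = 2 \eta n$.
From then on, marriages do not increase the size of the difference, by
Lemma~\ref{lemma:lipschitz}, and neither do entries.
After the marriages of a step, each agent in the difference tosses heads with
probability $\alpha$, independently of the past, and is then absent from both
markets.
So each of the $s - 1$ transitions from step $u + 1$ to step $t$ multiplies the
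expected size of the difference by at most $1 - \alpha$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:linger}]
We first apply Lemma~\ref{lemma:covariance} to
$\omega_{i} = (e_{i}, \tau'_{i})$.
Regard the entry time and coins of each agent as one variable, and generate
each $\Pi_{t}$ as in Observation~\ref{observation:pairing}.
This gives at most $2n + 2nH' \leq 2nH$ independent variables.

Changing a variable of $\Pi_{t}$ changes $Y_{t+1}$ in at most six agents.
By Lemma~\ref{lemma:lipschitz}, the same holds at every later step, so at most
$6H$ of the $\omega_{i}$ change.
Now change the variable of an agent $v$, and compare both versions with the
market in which $v$ never enters.
Each comparison begins with the single difference $v$, and so it has at most
one difference at every step.
Hence at most $2H + 1$ of the $\omega_{i}$ change.
We may thus take $\kappa = 6H$, and every sum of covariances as in
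Lemma~\ref{lemma:covariance} is at most
\[
\Gamma = 36 n H^{3} .
\]

Let $C_{t}$ be the number of pairs of $G_{t}$ contained in $Y_{t}$.
Each of them belongs to $\Pi_{t}$ with probability $1/d$, in which case it
marries.
There are at most $n$ marriages, so $\sum_{t} \E C_{t} \leq nd$.
Fix a step $s$ with $H'/2 < s \leq H'$ and $\E C_{s} \leq 2nd / H'$.
Let
\[
f_{t}(i, j) = \sum_{a \geq L r_{i}(j)} x_{t}(i, a)
\]
be the probability that $i$ belongs to $Y_{t}$ and accepts $j$ at step $t$.
This event is determined by $\omega_{i}$, and therefore
\begin{equation} \label{equation:sparse}
\sum_{\{i, j\}} f_{s}(i, j) f_{s}(j, i)
\, \leq \, \E C_{s} + \Gamma
\, \leq \, \frac{2nd}{H'} + \Gamma .
\end{equation}

Next we compare all steps with step $s$.
Put
$\delta_{i} = \sum_{t \leq H'} \sum_{a} |x_{t}(i, a) - x_{s}(i, a)|$.
By Lemma~\ref{lemma:steady}, the inequality $H' - s < s$, and
\eqref{equation:parameters},
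\begin{equation} \label{equation:delta}
\sum_{i} \delta_{i}
\leq 2 \eta n \Bigl( \sum_{t = 1}^{s} (1 - \alpha)^{t - 1}
+ (H' - s)(1 - \alpha)^{s - 1} \Bigr)
\leq \frac{4 \eta n}{\alpha}
= 4 \eps L n .
\end{equation}
Let $p_{ij}$ be the probability that $i$ lingers on $j$.
The expected number of active steps in which $i$ accepts $j$ is
$\sum_{t} f_{t}(i, j) \leq H' f_{s}(i, j) + \delta_{i}$.
By Markov's inequality,
\[
p_{ij} \leq \min \Bigl\{ 1, \, \frac{H'}{L} f_{s}(i, j)
+ \frac{\delta_{i}}{L} \Bigr\} .
\]
Nonnegative numbers satisfy
$\min\{1, a + b\} \min\{1, a' + b'\} \leq a a' + b + b'$.
Every agent lies in $d$ admissible pairs, so \eqref{equation:sparse},
\eqref{equation:delta}, and \eqref{equation:parameters} give
\[
\sum_{\{i, j\}} p_{ij} p_{ji}
\leq \Bigl( \frac{H'}{L} \Bigr)^{2} \Bigl( \frac{2nd}{H'} + \Gamma \Bigr)
+ \frac{d}{L} \sum_{i} \delta_{i}
\leq 6 \eps n d + \eps H \Gamma .
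\]

Whether $i$ lingers on $j$ is also determined by $\omega_{i}$, so the
expectation in the lemma exceeds the last sum by at most $\Gamma$.
Finally,
$(1 + \eps H) \Gamma \leq 72 \eps n H^{4} \leq \eps n d$,
because $d \geq n \geq 100 H^{4}$.
\end{proof}

\subsection{The Real Market}
\label{section:real}
Let $2 N_{t}$ be the number of single agents, active or not, at the start of
step $t$.
Call step $t$ \emph{regular} if
$|N_{t} / n - q_{t}| \leq 7 \eta$,
and let $\mathcal{R}$ be the event that all steps are regular.

\begin{lemma} \label{lemma:pool}
$\Pr(\mathcal{R}) \geq 1 - \eps$.
\end{lemma}
\begin{proof}
Split $V$ into two halves of size $n$: the men and the women in a two-sided
market, and arbitrarily in a one-sided market.
Consider the following conditions, for each half and each $t \leq H$:
\begin{enumerate}
\item[(i)]
at most $2n/H$ agents of the half have $e_{i} = t$;
\item[(ii)]
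the number of agents of the half with $e_{i} > t$ is within $\eta n$ of
$q_{t} n$.
\end{enumerate}
By Chebyshev's inequality and \eqref{equation:parameters}, each condition fails
with probability at most $H/n$.
Fix entry times that satisfy all of them, which excludes probability at most
$4 H^{2} / n$.

During step $t$, a single agent has $e_{i} > t$, or is within its window, or is
overdue.
All agents with $e_{i} > t$ are single, and by (i), at most $2 \eta n$ agents
of each half are within their windows.
Let $R_{t}$ be the number of overdue agents.
By (ii),
\[
2 q_{t} n - 2 \eta n \, \leq \, 2 N_{t} \, \leq \,
2 q_{t} n + 6 \eta n + R_{t} ,
\]
so it suffices to show that $R_{t} \leq 7 \eta n$ for all $t$.

Let $W_{t}$ be the number of marriages in the clearing round of step $t$.
We have $R_{1} = 0$ and, by (i),
$R_{t+1} \leq R_{t} - 2 W_{t} + 4n/H$.
If $R_{t} < 6 \eta n$, then $R_{t+1} \leq 7 \eta n$.
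Suppose that $R_{t} \geq 6 \eta n$, and condition on the history before the
clearing round.
In a two-sided market there are as many single men as single women, so the
numbers of overdue men and overdue women differ by at most $4 \eta n$.
Both numbers are then at least $\eta n$, and $\E W_{t} \geq \eta^{2} n$.
In a one-sided market,
$\E W_{t} \geq \binom{R_{t}}{2} / (2n) \geq \eta^{2} n$
as well.
By Observation~\ref{observation:pairing} and Chebyshev's inequality, we have
$2 W_{t} \geq \eta^{2} n \geq 4n/H$,
and hence $R_{t+1} \leq R_{t}$, except with probability
$20 / (\eta^{4} n) \leq 2 H^{2} / n$.

Summing over the steps, $\mathcal{R}$ fails with probability at most
$4 H^{2} / n + 2 H^{3} / n \leq \eps$.
\end{proof}

\begin{lemma} \label{lemma:coupling}
The real and ideal markets can be coupled so that
\[
\E \Bigl[ \mathbf{1}_{\mathcal{R}} \sum_{i \in V} |\tau_{i} - \tau'_{i}| \Bigr]
\leq 16 L n .
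\]
\end{lemma}
\begin{proof}
The two markets use the same entry times and the same sets $Q_{t}$.
Condition on the entry times and on the history of both markets before step
$t$.
Let $S$ be the set of single agents of the real market, and write $N = N_{t}$.
Let $\Pi_{t}[S]$ be the set of dates of $\Pi_{t}$ contained in $S$.
By symmetry, each of $D_{t}$ and $\Pi_{t}[S]$ is, given its size, a uniformly
random set of disjoint admissible pairs in $S$.
We couple them as follows.
Draw their sizes $J$ and $J'$ from their respective distributions.
Independently, draw a uniformly random pairing of $S$ and list its dates in
uniformly random order.
Let $D_{t}$ consist of the first $J$ dates and $\Pi_{t}[S]$ of the first $J'$
dates, and complete $\Pi_{t}$ according to its conditional distribution.
The clearing round and the coins that define $Q_{t}$ are drawn afterwards, with
fresh randomness.
Given the past, $\Pi_{t}$ is uniform, so both markets have the right
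distribution.

Suppose that step $t$ is regular.
Then $N \geq \eps n / 2$ by \eqref{equation:parameters}.
The variable $J$ is binomial with mean $q_{t} N$ and variance at most $n/4$.
The mean of $J'$ is $N^{2}/n$ in a two-sided market and
$N (2N - 1) / (2n - 1)$ in a one-sided market, so it is within $1$ of
$N^{2}/n$ in both cases.
Its variance is at most $5n$ by Observation~\ref{observation:pairing}.
Consequently,
\[
\E |J - J'| \leq 7 \eta N + 4 \sqrt{n} \leq 8 \eta N ,
\]
where the last inequality uses
$\sqrt{n} \geq 10 H^{2} \geq 8 / (\eta \eps)$.

Let $\rho$ be the fraction of the admissible pairs in $S$ that belong to
$G_{t}$ and are contained in $X_{t}$.
Let $M_{t}$ be the number of such pairs in $D_{t}$, which is the number of
marriages in the search round.
Let $B_{t}$ be the number of such pairs in $D_{t} \sd \Pi_{t}[S]$.
Each date in the list is a uniformly random admissible pair in $S$,
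independent of $J$ and $J'$.
Hence $\E M_{t} = \rho q_{t} N$ and $\E B_{t} = \rho \, \E |J - J'|$.
Since $q_{t} \geq \eps$, at a regular step these conditional expectations
satisfy
\begin{equation} \label{equation:errors}
\E B_{t} \leq \frac{8 \eta}{\eps} \, \E M_{t} .
\end{equation}
As $X_{t} \subseteq S$, the sets $\Phi_{G_{t}}(X_{t}, D_{t})$ and
$\Phi_{G_{t}}(X_{t}, \Pi_{t})$ differ in at most $2 B_{t}$ agents.
By Lemma~\ref{lemma:lipschitz},
\begin{equation} \label{equation:one-step}
|\Phi_{G_{t}}(X_{t}, D_{t}) \sd \Phi_{G_{t}}(Y_{t}, \Pi_{t})|
\leq |X_{t} \sd Y_{t}| + 2 B_{t} .
\end{equation}
Each agent in this difference then tosses heads with probability $\alpha$.

We now remove the conditioning.
Let $I_{t}$ be the indicator that steps $1, \dots, t$ are regular, with
$I_{0} = 1$.
It is determined at the start of step $t$.
Put $a_{t} = \E[I_{t-1} |X_{t} \sd Y_{t}|]$.
Then $a_{1} = 0$, and \eqref{equation:errors} and \eqref{equation:one-step}
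give
\[
a_{t+1} \leq (1 - \alpha) a_{t} + \frac{16 \eta}{\eps} \, \E M_{t} .
\]
Since $\sum_{t} M_{t} \leq n$, it follows that
$\sum_{t} a_{t} \leq 16 \eta n / (\eps \alpha) = 16 L n$.
This proves the lemma, because
$\sum_{i} |\tau_{i} - \tau'_{i}| \leq \sum_{t} |X_{t} \sd Y_{t}|$
and $\mathbf{1}_{\mathcal{R}} \leq I_{t-1}$ for every $t$.
\end{proof}

\subsection{Counting the Blocking Pairs}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Call an agent \emph{exceptional} if it has a tier with more than $\eps d$
members, or its window extends beyond step $H'$, or it tosses heads within its
window.
These events have probability at most $\eps$
(Observation~\ref{observation:tiers}), $\eps + \eta$, and $\alpha \ell = \eps$,
respectively.
The expected number of admissible pairs that contain an exceptional agent is
therefore at most $8 \eps n d$.

Suppose that $i$ is not exceptional and prefers $j$ to its spouse.
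We claim that $L \, r_{i}(j) < \tau_{i}$.
Agent $i$ stays active until it marries in a search round or its window ends.
In the first case it accepts its spouse $j'$ at age $\tau_{i} - 1$, so
$L \, r_{i}(j) \leq L \, r_{i}(j') < \tau_{i}$.
In the second case, $\tau_{i} = KL > L \, r_{i}(j)$.

If, in addition, $i$ does not linger on $j$, then
\[
\tau'_{i} / L - 1 \, < \, r_{i}(j) \, < \, \tau_{i} / L .
\]
This leaves at most $2 + |\tau_{i} - \tau'_{i}| / L$ possible tiers for $j$,
each with at most $\eps d$ members.
So among the blocking pairs with no exceptional agent, all but at most
\[
\eps d \Bigl( 4n + \frac{1}{L} \sum_{i \in V} |\tau_{i} - \tau'_{i}| \Bigr)
\]
consist of two agents that linger on each other.
By Lemma~\ref{lemma:coupling}, the expectation of this quantity times
$\mathbf{1}_{\mathcal{R}}$ is at most $20 \eps n d$.

The pairs that linger on each other contribute at most $7 \eps n d$ by
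Lemma~\ref{lemma:linger}, and the failure of $\mathcal{R}$ contributes at most
$\eps n d$ by Lemma~\ref{lemma:pool}.
The three lemmas hold for every outcome of the sampling rounds.
Altogether, the expected number of blocking pairs is at most
$(8 + 20 + 7 + 1) \eps n d \leq 40 n d / m$.
\end{proof}

\section{Lower Bounds}
\label{section:lower}
The markets in this section are two-sided.

\subsection{Short Horizons}

\begin{theorem} \label{theorem:short}
If $T \leq n / 16$, then there is a profile on which the expected instability
is at least $1 / (256 T)$, even if the agents know the profile and coordinate
their proposals.
\end{theorem}
\begin{proof}
Number the men and the women from $1$ to $n$, and let everybody prefer smaller
numbers.
Let $\mu(i)$ be the wife of man $i$.
Every inversion of $\mu$, that is, every $i < i'$ with $\mu(i) > \mu(i')$,
yields a different blocking pair, namely man $i$ and woman $\mu(i')$.
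Man $i$ takes part in at least $|\mu(i) - i|$ inversions, so there are at least
$\frac{1}{2} \sum_{i} |\mu(i) - i|$ blocking pairs (cf.\ \cite{DG77}).

Let $h = \lfloor n / (16T) \rfloor \geq n / (32T)$.
Call man $i$ and woman $j$ \emph{close} if $|i - j| < h$, and call a round
\emph{early} if at least $n/2$ men are single at its start.
There are at most $2hn$ close pairs, and each is a date in a given early round
with conditional probability at most $2/n$.
The expected number of close dates in early rounds is thus at most
$4hT \leq n/4$.
More than $n/2$ men marry in early rounds, so in expectation at least $n/4$ men
have $|\mu(i) - i| \geq h$.
The expected number of blocking pairs is at least
$nh/8 \geq n^{2} / (256 T)$.
\end{proof}

\subsection{Common Thresholds}
Suppose that every agent knows its own list.
The agents use \emph{common thresholds} if, before the dates of each round are
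drawn, a number $\theta$ is chosen, and every agent proposes exactly when its
partner is among the first $\theta$ entries of its list.
The choice of $\theta$ may be random and may depend on the profile and on the
history.
In the last round, $\theta = n$.

\begin{theorem} \label{theorem:common}
If $n$ is divisible by $4$, then there is a profile on which common thresholds
have expected instability at least $2^{-15}$, for every $T$.
\end{theorem}
\begin{proof}
Let $n = 4h$.
Divide the men into classes $A, B, F$ of sizes $h, h, 2h$, and the women into
classes $A', B', F'$ of the same sizes.
The lists are
\begin{align*}
A &\colon \ B' \succ A' \succ F' , & A' &\colon \ B \succ A \succ F , \\
B &\colon \ F' \succ A' \succ B' , & B' &\colon \ F \succ A \succ B , \\
F &\colon \ F' \succ A' \succ B' , & F' &\colon \ F \succ A \succ B ,
\end{align*}
with an arbitrary order inside each class.

Let $z$ be the number of marriages between $A$ and $A'$, and let $f$ be the
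number of men in $F$ who marry outside $F'$.
These men block with the $f$ women in $F'$ who marry outside $F$.
At most $(h - z) + f$ women in $B'$ marry into $A \cup F$, so at least $z - f$
of them marry into $B$.
Each of these blocks with each of the $z$ men in $A$ who marry into $A'$.
The number of blocking pairs is therefore at least
$f^{2} + z (z - f) \geq 3 z^{2} / 4$.

It remains to bound $\E z$.
Call a round \emph{early} if both $A$ and $A'$ have at least $h/2$ single
members at its start.
In an early round, let $W$ be the number of marriages between $A$ and $A'$.
Count the members of $A$ who marry in the round and the members of $A'$ who do,
and let $U \leq h$ be the larger count.
If $\theta \leq 2h$, then members of $A \cup A'$ can marry only each other, so
$W = U$.
If $\theta > 2h$, then every date between $A$ and $A'$ ends in marriage, so the
conditional expectation of $W$ is at least $(h/2)^{2} / (4h) = h/16$.
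In both cases the conditional expectations satisfy $\E W \geq \E U / 16$.
The sum of $U$ over the early rounds exceeds $h/2$, and hence
$\E z \geq h/32$.
By Jensen's inequality, the expected instability is at least
$\frac{3}{4} (h/32)^{2} / (4h)^{2} > 2^{-15}$.
\end{proof}

\clearpage
\appendix

\section{Missing Proofs}
\label{appendix:missing-proofs}

\begin{proof}[Proof of Observation~\ref{observation:pairing}]
If $U_{1}, \dots, U_{k}$ are independent and $U_{j}$ is uniform on
$\{1, \dots, j\}$, then the product of transpositions
$\sigma = (1 \; U_{1})(2 \; U_{2}) \cdots (k \; U_{k})$
is a uniformly random permutation of $\{1, \dots, k\}$.
The transpositions $(j \; a)$ and $(j \; b)$ agree outside $\{j, a, b\}$, so
changing one variable changes $\sigma$ in at most three places.

Suppose that $2N$ agents are to be paired.
In a two-sided market, take $k = N$ and pair man $i$ with woman $\sigma(i)$.
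In a one-sided market, take $k = 2N$ and pair $\sigma(2i - 1)$ with
$\sigma(2i)$.
In both cases, changing one variable replaces at most three dates by other
dates on the same agents.
The number of dates inside a fixed set then changes by at most $3$.

A function of $k$ independent variables that changes by at most $c$ whenever
one variable is changed has variance at most $k c^{2} / 4$
\cite[Corollary~3.2]{BLM13}.
Here this is at most $2n \cdot 9 / 4 \leq 5n$.
\end{proof}

\begin{proof}[Proof of Observation~\ref{observation:tiers}]
Everybody is single during the sampling rounds, so the agent's $K - 1$ partners
in these rounds are independent and uniform on its list.
A tier is a run of consecutive entries of the list, of which only the last can
have been sampled.
A tier with more than $d/m$ members therefore contains a run of more than
$d/m - 1$ unsampled entries.

Cut the list into $4m$ consecutive blocks whose sizes differ by at most one.
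Since $d \geq 20m$, each block has between $0.2 \, d/m$ and $0.3 \, d/m$
entries, and such a run contains a whole block.
The probability that some block contains no sampled entry is at most
\[
4m \exp \Bigl( - \frac{K - 1}{5m} \Bigr) \leq \frac{4m}{(2m)^{2}} = \eps .
\qedhere
\]
\end{proof}

\end{document}
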